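\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\G{\mathcal{G}}
\def\diag{{\rm diag}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\begin{document}
\title[Minimal spectral radii]{Minimal spectral radii of connected graphs with given independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In this paper, we prove the conjecture of Du and Shi that the clique path minimizes the spectral radius among connected graphs with $k\alpha$ vertices and independence number $\alpha$. This was known for $\alpha\leq 4$ and for $k>(17\alpha+15)/8$. We obtain it for all $k$ and $\alpha$, with uniqueness, and also for the signless Laplacian. For orders $n$ not divisible by $\alpha$, we show that a comb of cliques is the unique minimizer in a family of cases with $\alpha$ arbitrarily large, and we find the second term of the minimal spectral radius as $n/\alpha\to\infty$, uniformly in $\alpha$.
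\end{abstract}
\maketitle

\section{Introduction}
By Tur\'an's theorem, a disjoint union of $\alpha$ nearly equal cliques has the fewest edges among graphs with $n$ vertices and independence number $\alpha$. The same graph has the least spectral radius. Both questions change in nature when the graph is required to be connected. For the number of edges, the connected problem was raised by Ore and is solved (see \cite{BJ}). For the spectral radius, it was singled out as a difficult problem in Stevanovi\'c's book \cite{St}.

Several ranges of $\alpha$ have been studied. In \cite{XHSZ}, Xu, Hong, Shu and Zhai found the minimizers for $\alpha\in\{1,2,\lceil\frac n2\rceil,\lceil\frac n2\rceil+1,n-3,n-2,n-1\}$. In \cite{LG}, Lou and Guo showed that the minimizers are trees when $\alpha\geq \frac n2$, and these trees were analyzed in \cite{HHL}. In \cite{CP}, Choi and Park treated $\alpha=\lceil\frac n2\rceil-1$. In \cite{DS}, Du and Shi conjectured that a path of cliques is a minimizer whenever $\alpha$ divides $n$, and proved this for $\alpha=3,4$. The strongest result on their conjecture that we know of is due to Jin and Zhang \cite{JZ}, who proved it for $n=k\alpha$ with $k>\frac{17\alpha+15}{8}$. For each fixed $k\geq3$, these results cover only finitely many $\alpha$. We begin by fixing the notation.

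\begin{defn}\label{def-main}
All graphs are finite and simple.
\begin{enumerate}
\item Let $A_G$ and $D_G$ be the adjacency matrix and the degree matrix of $G$. For $\tau\geq0$, let $\rho_\tau(G)$ be the largest eigenvalue of $A_G+\tau D_G$. Thus $\rho(G):=\rho_0(G)$ is the spectral radius and $\rho_1(G)$ is the signless Laplacian spectral radius.
\item $\G_{n,\alpha}$ is the set of connected graphs of order $n$ with independence number $\alpha$, and $\rho_{n,\alpha}=\min\{\rho(G):G\in\G_{n,\alpha}\}$.
\item Let $T$ be a tree on $\{1,\dots,p\}$ and let $s_i\geq\max\{2,\deg_Ti\}$ be integers. The graph $T[s]$ consists of disjoint cliques $Q_i$ of order $s_i$ and, for each edge $ij$ of $T$, one edge between $Q_i$ and $Q_j$, these $p-1$ edges being pairwise disjoint.
\item The \emph{clique path} $P_{k,\alpha}$ is $T[s]$ with $T$ the path $P_\alpha$ on $\alpha$ vertices and $s\equiv k$. The \emph{comb} $C_{k,m,d}$ is $T[s]$, where $T$ is $P_d$ with $m$ new leaves attached to each vertex, $s=k$ on $P_d$, and $s=k+1$ on the new leaves.
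\end{enumerate}
\end{defn}

The question treated here is: \emph{which graph in $\G_{n,\alpha}$ has the least spectral radius when $n\geq2\alpha$?} The Du--Shi conjecture, as formulated in \cite{JZ}, says that $P_{k,\alpha}$ does when $n=k\alpha$. Our results are collected in the next theorem, whose first part settles the conjecture.

\begin{thm}\label{thm-main}
\begin{enumerate}
\item Let $k\geq2$, $\alpha\geq1$ and $\tau\geq0$. Every $G\in\G_{k\alpha,\alpha}$ satisfies
$$\rho_\tau(G)\geq\rho_\tau(P_{k,\alpha}),$$
with equality if and only if $G=P_{k,\alpha}$.
\end{enumerate}
In the remaining parts, $n=(k+1)\alpha-d$ with $1\leq d<\alpha$, and $m=\lceil\frac\alpha d\rceil-1$.
\begin{enumerate}
\setcounter{enumi}{1}
\item If $k\geq10m+2$, then
$$m+1\leq\Phi_k(\rho_{n,\alpha})<m+1+\frac{2m}{k-2}.$$
\item If $k\geq10m+2$ and $d\mid\alpha$, then $C_{k,m,d}$ is the unique graph in $\G_{n,\alpha}$ with spectral radius $\rho_{n,\alpha}$.
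\item As $k\to\infty$, uniformly in $\alpha$ and $d$,
$$\rho_{n,\alpha}=k+\frac{1+o(1)}{k}\,h^{-1}\Big(\frac{m+1}{k}\Big).$$
\end{enumerate}
Here $\Phi_k(x)=x(x+2)(x-k)$, and $h:(0,2)\to(0,\infty)$ is the increasing homeomorphism given by
$$h(2\cos\omega)=\max\Big\{\frac{L\sin((L+1)\omega)}{\sin(L\omega)}:\ L\in\mathbb Z,\ 1\leq L<\frac\pi\omega-1\Big\},\quad 0<\omega<\frac\pi2.$$
\end{thm}

The case $\tau=1$ of (1) answers, for $\alpha\mid n$, the signless Laplacian version of the minimum problem, which is posed in \cite{JZ}. The hypothesis $k\geq10m+2$ holds whenever $d\geq\frac{10\alpha}{k-1}$, and it puts no upper bound on $\alpha$. Part (4) refines the estimates $\rho_{n,\alpha}<k+\frac2k$ and $\rho_{n,\alpha}\sim \frac n\alpha$ (for fixed $\alpha$) of \cite{JZ}. When $\alpha\nmid n$, we identify the minimizer itself only in the cases covered by (3).

The proof has two steps. The first is to partition a graph of small spectral radius into cliques. In \cite{JZ}, this is done by counting edges, and that is where $k$ must be large compared with $\alpha$. We use a local argument, which gives the following result for all orders. A $K_k$-factor is a partition of the vertex set into cliques of order $k$.

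\begin{thm}\label{thm-factor}
Let $k\geq3$ and $\tau\geq0$. Let $t$ be the root in $(\tau+1,\infty)$ of
\begin{equation}\label{eq-t}
\frac{k-2}{t}+\frac{2}{t-\tau-1}=1,
\end{equation}
and put $\theta_{k,\tau}=t-1+\tau(k-1)$, so that $\theta_{k,0}=\frac12\big(k-1+\sqrt{(k-1)^2+8}\big)$. If a graph $G$ satisfies $|G|\geq k\alpha(G)$ and $\rho_\tau(G)<\theta_{k,\tau}$, then $G$ has a $K_k$-factor.
\end{thm}

In its proof we group the vertices of least degree into cliques, as in Brooks-type bounds for the independence number such as that of Kelly and Postle \cite{KP}. The second step is to keep only a spanning tree of the pieces and to reduce the problem to the largest eigenvalue of that tree, which is least for a path. This technique, with the separation of variables on a comb, was used by Friedman \cite{Fr} for Laplacian eigenvalues and by Yu and Yu \cite{YY} for Steklov eigenvalues. For trees of equal cliques and $\tau=0$, the comparison with the clique path was made in \cite{JZ} by moving edges.

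Section \ref{sec-pre} contains notation, quoted results and three lemmas. Section \ref{sec-tree} treats graphs that are partitioned into cliques. Section \ref{sec-factor} proves Theorem \ref{thm-factor} and a weighted variant. Section \ref{sec-large} shows how to remove the cliques of order $k+1$ when $\alpha\nmid n$. Theorem \ref{thm-main} is proved in Section \ref{sec-min}.

\section{Preliminaries}\label{sec-pre}
We write $|G|$ for the order of $G$, $N(v)$ for the neighborhood of $v$, and $N[S]$ for the set of vertices in or adjacent to $S$. A vertex $v$ is \emph{simplicial} if $N[v]$ is a clique. For a function $z$ on the vertices, $z(U)=\sum_{v\in U}z_v$. The largest eigenvalue of a symmetric matrix $M$ is $\lambda(M)$, the all-ones matrix is $J$, and $\preceq$ is the order of quadratic forms.

We use the Perron--Frobenius theorem freely. For symmetric nonnegative matrices, $\lambda$ is monotone in the entries, and strictly so if the larger matrix is irreducible. If $My\geq\theta y$ for a positive vector $y$, then $\lambda(M)\geq\theta$. In particular, $\rho_\tau(G)$ is at least $1+\tau$ times the average degree of any subgraph of $G$.

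For positive numbers $f_v$, the matrix $\diag(1/f_v)-J$ is positive definite if and only if $\sum f_v<1$. In that case
\begin{equation}\label{eq-rank-one}
\big(\diag(1/f_v)-J\big)^{-1}=\diag(f_v)+\frac{ff^{\top}}{1-\sum f_v}.
\end{equation}

Suppose that $p$ disjoint cliques, each of order at least $2$, are joined in a tree by $p-1$ edges. The resulting graph has independence number $p$. Indeed, root the tree and choose in each clique a vertex that is not on the edge to the parent clique. This applies to $T[s]$.

We need the following known results.

\begin{thm}\label{thm-known}
\begin{enumerate}
\item {\rm(Nikiforov, Past\'en, Rojo and Soto \cite[Theorem 3]{NPRS})} If $a\geq0$, $b>0$ and $G$ is connected of order $p$, then $\lambda(aD_G+bA_G)\geq\lambda(aD_{P_p}+bA_{P_p})$, with equality only for $G=P_p$.
\item {\rm(Dirac \cite{Di}; Kostochka and Yancey \cite{KY})} Let $c\geq3$ and let $H\neq K_{c+1}$ be a $(c+1)$-critical graph of order $p$. Then
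$$2|E(H)|\geq cp+(c-2)\max\Big\{1,\frac{p-c-1}{c}\Big\}.$$
\item {\rm(Motzkin and Straus \cite{MS})} For every nonnegative vector $f$ on $V(G)$, we have $\alpha(G)\,f^{\top}(I+A_G)f\geq(\sum f_v)^2$.
\item {\rm(Kelly and Postle \cite{KP})} If $G$ has no simplicial vertex, then $\alpha(G)\geq\sum_v(\deg v+\frac12)^{-1}$.
\end{enumerate}
\end{thm}

Comparing with the row sums, we also have
\begin{equation}\label{eq-path}
\lambda(aD_{P_p}+bA_{P_p})<2(a+b).
\end{equation}

\begin{lem}\label{lem-color}
Let $c\geq7$ be an integer. If $G$ contains no $K_{c+1}$ and $\rho(G)<c+\frac13$, then $|G|\leq c\,\alpha(G)$.
\end{lem}
\begin{proof}
It is enough to show that $G$ is $c$-colorable. If not, $G$ contains a non-complete $(c+1)$-critical graph $H$. Apply (2) of Theorem \ref{thm-known}, using the first term of the maximum if $|H|\leq2c+1$ and the second otherwise. It shows that $H$ has average degree at least $c+\frac{c-2}{2c+1}\geq c+\frac13$, a contradiction.
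\end{proof}

The next lemma describes the graphs that occur in our inductions.

\begin{lem}\label{lem-expand}
Let $G$ have vertex weights $z_v\geq1$ and let $s>0$. Suppose that $z(V(G))\geq s\alpha(G)$ and that $z(U)\leq s\alpha(G[U])$ for all $U\subsetneq V(G)$. Put $e_v=z(N[v])-s$. Call $v$ \emph{low} if $e_v<\frac12$ and \emph{high} otherwise, and call the components of the subgraph induced by the low vertices \emph{cells}. Then:
\begin{enumerate}
\item $z(N[S])\geq s|S|$ for every independent set $S$; in particular $e_v\geq0$;
\item $e_v+e_w\geq z(N(v)\cap N(w))$ for distinct nonadjacent $v,w$;
\item every cell is a clique, and the low neighbors of any vertex lie in one cell.
\end{enumerate}
\end{lem}
\begin{proof}
Let $S\neq\emptyset$ be independent. Since $\alpha(G-N[S])\leq\alpha(G)-|S|$, the weight outside $N[S]$ is at most $s\alpha(G)-s|S|$. This gives (1), and (2) is the case $S=\{v,w\}$. By (2), two low vertices with a common neighbor are adjacent, which implies (3).
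\end{proof}

Finally, we explain the function $h$. For $\xi=2\cos\omega\in(0,2)$ and integers $j\geq0$ with $(j+1)\omega<\pi$, put
$$g_j=\frac{\sin(j\omega)}{\sin((j+1)\omega)},\qquad\mbox{so that}\qquad g_0=0,\quad g_{j}=\frac1{\xi-g_{j-1}}.$$
Then $g_j$ increases with $j$, and $h(\xi)=\max_{L\geq1} L/g_L$. By the recurrence, $1/g_L$ is a strictly increasing continuous function of $\xi\in(2\cos\frac{\pi}{L+1},2)$, with limits $0$ and $\frac{L+1}{L}$ at the two ends. Hence $h$ is an increasing homeomorphism onto $(0,\infty)$, and $h(\xi)=\xi$ for $\xi\leq1$.

\begin{lem}\label{lem-green}
Let $T$ be a tree of order $L$ with $\rho(T)<\xi<2$. Then every diagonal entry of $(\xi I-A_T)^{-1}$ is at least $g_L$, and hence at least $L/h(\xi)$.
\end{lem}
\begin{proof}
Since $\xi>\rho(T)\geq\rho(P_L)=2\cos\frac\pi{L+1}$, we have $(L+1)\omega<\pi$. For $i,j\geq0$ with $i+j\leq L-1$,
$$\xi-g_i-g_j=\frac{\sin\omega\,\sin((i+j+2)\omega)}{\sin((i+1)\omega)\sin((j+1)\omega)}.$$
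The denominator exceeds $\sin((i+j+1)\omega)\sin\omega$ by $\sin(i\omega)\sin(j\omega)\geq0$. Comparing with the pair $(i+j,0)$, we get $g_i+g_j\geq g_{i+j}$.

Now use induction on $L$. The diagonal entry at a vertex $v$ is $1/(\xi-\sum\gamma_r)>0$, where the $\gamma_r$ are the diagonal entries for the components of $T-v$ at the neighbors of $v$. By induction and subadditivity, $\sum\gamma_r\geq g_{L-1}$. So the entry is at least $g_L$.
\end{proof}

\section{A lower bound for graphs partitioned into cliques}\label{sec-tree}
In this section, we compare a graph that is partitioned into cliques with a matrix on a tree. Let $E=\left(\begin{smallmatrix}\tau&1\\1&\tau\end{smallmatrix}\right)$. For $t>\tau+1$, put
$$a(t)=\sum_{j\geq1}\frac{(E^j)_{11}}{t^{j+1}},\qquad b(t)=\sum_{j\geq1}\frac{(E^j)_{12}}{t^{j+1}}.$$
Both functions are positive and decreasing, and $a+b=\frac1{t-\tau-1}-\frac1t$. When $\tau=0$, we have $a=\frac1{t(t^2-1)}$ and $b=\frac1{t^2-1}$. For a tree $T$ and a positive vector $s$, define
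$$W_{T,s}(t)=\frac1t\diag(s_i)+a(t)D_T+b(t)A_T.$$
Its largest eigenvalue is strictly decreasing in $t$.

\begin{prop}\label{prop-tree}
Let $G$ be a connected graph partitioned into cliques $Q_1,\dots,Q_p$ of orders $s_i\geq2$, where $p\geq2$. Let $F$ be a set of $p-1$ edges of $G$ joining the cliques in a tree $T$. Suppose that $\kappa=\tau(s_i-1)$ does not depend on $i$, and put $t=\rho_\tau(G)+1-\kappa$. Then $t>\tau+1$ and
$$\lambda(W_{T,s}(t))\leq1.$$
Equality holds if and only if $F$ is a matching and contains all edges between different cliques, in which case $G=T[s]$.
\end{prop}
\begin{proof}
Deleting the edges between different cliques that are not in $F$ strictly decreases $t$, if there are any. So we may assume that there are none. Let $B$ be the matrix whose columns are the indicator vectors of the cliques. For $e\in F$, let $M_e$ be the matrix equal to $E$ on the ends of $e$ and zero elsewhere, and let $M=\sum_{e\in F}M_e$. Then
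$$A_G+\tau D_G=BB^{\top}+M+(\kappa-1)I.$$
Hence $t=\lambda(BB^{\top}+M)>\lambda(M)\geq\tau+1$. If $x$ is the Perron vector, then $x=(tI-M)^{-1}BB^{\top}x$. So $B^{\top}x$ is a positive eigenvector, with eigenvalue $1$, of the irreducible nonnegative matrix
$$X=B^{\top}(tI-M)^{-1}B=\sum_{j\geq0}t^{-j-1}B^{\top}M^jB.$$
Thus $\lambda(X)=1$. For $j\geq1$ we have $M^j\geq\sum_eM_e^j$ entrywise, and equality holds for all $j$ exactly when $F$ is a matching. Therefore $X\geq W_{T,s}(t)$ entrywise, with equality exactly in that case.
\end{proof}

\begin{cor}\label{cor-path}
Let $k\geq3$ and $\alpha\geq2$. Then $\rho_\tau(P_{k,\alpha})<\theta_{k,\tau}$. If $G$ is connected of order $k\alpha$ and has a $K_k$-factor, then $\rho_\tau(G)\geq\rho_\tau(P_{k,\alpha})$, with equality only for $G=P_{k,\alpha}$.
\end{cor}
\begin{proof}
For $s\equiv k$, we have $\lambda(W_{T,s}(t))=\frac kt+\lambda(aD_T+bA_T)$. Let $t$ and $t_0$ be the numbers given by Proposition \ref{prop-tree} for $G$ and for $P_{k,\alpha}$. By (1) of Theorem \ref{thm-known},
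$$\lambda(W_{P_\alpha,s}(t))\leq\lambda(W_{T,s}(t))\leq1=\lambda(W_{P_\alpha,s}(t_0)).$$
So $t\geq t_0$, and equality forces $T=P_\alpha$ and $G=T[s]$. By \eqref{eq-path},
$$1<\frac k{t_0}+2\big(a(t_0)+b(t_0)\big)=\frac{k-2}{t_0}+\frac2{t_0-\tau-1}.$$
Hence $t_0$ is smaller than the root of \eqref{eq-t}, which is the first assertion.
\end{proof}

\begin{cor}\label{cor-comb}
Let $m,d\geq1$, $k\geq m+2$ and $C=C_{k,m,d}$.
\begin{enumerate}
\item We have $\rho(C)>k$ and $\Phi_k(\rho(C))<m+1+\frac{2m}{k-2}$.
\item Let $R$ be a connected graph of order $kd$ with a $K_k$-factor. Let $G$ be obtained by attaching $m$ new copies of $K_{k+1}$ to each clique of the factor, each by a single edge. Then $\rho(G)\geq\rho(C)$, with equality only for $G=C$.
\end{enumerate}
\end{cor}
\begin{proof}
Take $\tau=0$. The cliques of $G$ are joined in a tree $T$ that consists of a tree $T'$ of order $d$ with $m$ leaves attached to each vertex. Take the Perron vector of $aD_{T'}+bA_{T'}$, and give each new leaf a fixed positive multiple of the value at its neighbor. For a suitable multiple this is an eigenvector of $W_{T,s}(t)$, and we find
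\begin{equation}\label{eq-two}
\lambda(W_{T,s}(t))=\lambda\begin{pmatrix}\frac kt+ma+\lambda(aD_{T'}+bA_{T'})&\sqrt m\,b\\ \sqrt m\,b&\frac{k+1}t+a\end{pmatrix}.
\end{equation}
For each $t$, the right side is least for $T'=P_d$ and only then. So (2) follows as in Corollary \ref{cor-path}.

For (1), let $T'=P_d$, $t=\rho(C)+1$ and $\mu=\Phi_k(\rho(C))-1$. The matrix in \eqref{eq-two} has largest eigenvalue $1$. Subtracting it from $I$ and multiplying by $t(t^2-1)$, we obtain a singular matrix with positive diagonal entries
$$t^2+\mu-m-\lambda(D_{P_d}+tA_{P_d})\quad\mbox{and}\quad\mu,$$
and off-diagonal entries $-\sqrt m\,t$. Thus $\mu>0$, so $\rho(C)>k$, and
$$\Big(1-\frac m\mu\Big)(t^2+\mu)=\lambda(D_{P_d}+tA_{P_d})<2(t+1).$$
It follows that $1-\frac m\mu<\frac2{t-1}<\frac2k$, that is, $\mu<m+\frac{2m}{k-2}$.
\end{proof}

\section{Clique factors of graphs with small spectral radius}\label{sec-factor}
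In this section, we first prove Theorem \ref{thm-factor} and then give a variant with vertex weights.

\begin{proof}[Proof of Theorem \ref{thm-factor}]
From \eqref{eq-t} we get $k<t<k+1+\tau$, so $\theta_{k,\tau}<k(1+\tau)$. Hence every nonempty subgraph of $G$ has a vertex of degree less than $k$, and $G$ is $k$-colorable. In particular $|U|\leq k\alpha(G[U])$ for all $U$, and $|G|=k\alpha(G)$. So Lemma \ref{lem-expand} applies with $z\equiv1$ and $s=k$. Here $e_v=\deg v-(k-1)$, and the low vertices are those of degree $k-1$.

We use induction on $|G|$, the empty graph being trivial. If a low vertex $v$ is simplicial, then $N[v]$ is a $K_k$ and $G-N[v]$ again satisfies the hypotheses, so we are done. Suppose that no low vertex is simplicial. We will find a positive vector $y$ with
\begin{equation}\label{eq-sub}
y(N[v])\geq(t-\tau e_v)\,y_v\quad\mbox{for all }v.
\end{equation}
This says that $(A_G+\tau D_G)y\geq\theta_{k,\tau}y$, which contradicts the hypothesis.

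Put $u=t-k>0$, $p=\frac2{u+2}$ and $q=\frac1{u+1}$. Then $p,q\in(0,1)$ and
\begin{equation}\label{eq-pq}
tp=2+(k-2)p,\qquad tq=1+(k-1)q,\qquad t-\tau=3+(k-2)p,
\end{equation}
the last identity being a restatement of \eqref{eq-t}. A cell has at most $k-1$ vertices, since otherwise its vertices are simplicial. Call a cell \emph{full} if it has exactly $k-1$ vertices. Let $y=1$ on the high vertices, $y=q$ on the full cells, and $y=p$ on the other cells.

A vertex $v$ in a cell of order $l$ has exactly $k-l$ high neighbors. If $l\leq k-2$, then $y(N[v])=lp+k-l\geq tp$. If $l=k-1$, then $y(N[v])=tq$. So \eqref{eq-sub} holds at the low vertices.

Let $w$ be a high vertex with $c$ low neighbors, which lie in one cell. We have $c\leq k-2$, for otherwise that cell together with $w$ is a $K_k$ containing a simplicial low vertex. Since $e_w\geq1$, it suffices to show that $y(N[w])\geq(t-\tau)y_w$. If $w$ has no neighbor in a full cell, then
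$$y(N[w])\geq1+(k-c)+cp\geq3+(k-2)p=t-\tau.$$
Otherwise, the full cell adjacent to $w$ contains a vertex $v'$ not adjacent to $w$. By (2) of Lemma \ref{lem-expand} applied to $w$ and $v'$, we have $e_w\geq c$. So $w$ has at least $k-1$ high neighbors, and $y(N[w])\geq k+q$. For $k\geq4$ this is at least $t-\tau$, because
$$(k-2)(1-p)=\frac{(k-2)u}{u+2}\geq\frac u{u+1}=1-q.$$
This finishes the proof for $k\geq4$.

Let $k=3$. Only the high vertices $w$ with a neighbor $v$ in a full cell $\{v,v'\}$ remain, and for them $c=1$. If $\deg w\geq4$, then $y(N[w])\geq4>t-\tau$. So let $N(w)=\{v,w_1,w_2\}$, where $w_1,w_2$ are high.

We claim that \emph{$w_1$ and $w_2$ have no low neighbors.} The set $N[\{w,v'\}]$ has at most $4+3-1=6$ elements, and it has at least $6$ by (1) of Lemma \ref{lem-expand}. So $v$ is the only common neighbor of $w$ and $v'$, and $w_i$ is not adjacent to $v'$. Nor is $w_i$ adjacent to $v$, since $N(v)=\{v',w\}$. Hence a low neighbor $v''$ of $w_i$ would lie in another cell. Then $S=\{w,v',v''\}$ would be independent with $|N[S]|\leq6+3-1<9$, contradicting the same lemma. This proves the claim.

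Now raise $y$ to $r=\frac3{2+p}>1$ at every high vertex that has no low neighbor. At such a vertex $w'$, we have $y(N[w'])\geq r+3=(t-\tau)r$. The inequalities already proved at the other vertices remain true. At $w$ we now have $y(N[w])=1+2r+q$, so we need $2r-2\geq p-q$, that is,
$$\frac u{u+3}\geq\frac u{(u+1)(u+2)}.$$
This is equivalent to $u^2+2u\geq1$. By \eqref{eq-pq}, $u=\tau+p\geq\frac2{u+2}$, so in fact $u^2+2u\geq2$. Thus \eqref{eq-sub} holds at every vertex.
\end{proof}

\begin{prop}\label{prop-weighted}
Let $R$ be a graph with vertex weights $z_v\geq1$, and let $0<s$ and $t<s+\frac14$. Suppose that every clique of $R$ has weight at most $s$ and that $I+A_R\preceq t\,\diag(1/z_v)$. Then $z(V(R))\leq s\alpha(R)$. If equality holds, then $V(R)$ can be partitioned into cliques of weight $s$.
\end{prop}
\begin{proof}
The hypotheses pass to induced subgraphs, and we use induction on $|R|$. We may assume that $R$ is nonempty and $z(V(R))\geq s\alpha(R)$, so Lemma \ref{lem-expand} applies. If $v$ is simplicial, then $z(N[v])\leq s$ and $\alpha(R-N[v])\leq\alpha(R)-1$. Both assertions then follow from those for $R-N[v]$. So suppose that there is no simplicial vertex.

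For a cell $L$, let $H_L$ be the set of high vertices with a neighbor in $L$. These sets are pairwise disjoint. We claim that
\begin{equation}\label{eq-cell}
\sum_{w\in H_L}e_w\geq\tfrac12z(L).
\end{equation}
Call $w\in H_L$ \emph{partial} if it is not adjacent to some vertex of $L$. In that case, (2) of Lemma \ref{lem-expand} gives
$$e_w\geq z(N(w)\cap L)-\tfrac12\geq\tfrac12z(N(w)\cap L).$$
So \eqref{eq-cell} holds if every vertex of $L$ has a partial neighbor. Otherwise, some $v\in L$ has no partial neighbor. As $v$ is not simplicial, it has two nonadjacent neighbors $w,w'\in H_L$. Both are adjacent to all of $L$, so $e_w+e_{w'}\geq z(L)$. This proves the claim.

Let $\Sigma=\sum_vz_ve_v$. By \eqref{eq-cell}, $\Sigma$ is at least half the weight of the low vertices. By definition, it is also at least half the weight of the high vertices. Hence $\Sigma\geq\frac14z(V(R))$, and
$$z^{\top}(I+A_R)z=s\,z(V(R))+\Sigma\geq(s+\tfrac14)\,z(V(R)).$$
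But the hypothesis gives $z^{\top}(I+A_R)z\leq t\,z(V(R))$, a contradiction.
\end{proof}

\section{Removing the large cliques}\label{sec-large}
In this section, $n=(k+1)\alpha-d$ with $1\leq d<\alpha$. We show that the copies of $K_{k+1}$ in a graph of small spectral radius can be replaced by weights on their neighbors.

\begin{prop}\label{prop-large}
Let $k\geq7$ and $G\in\G_{n,\alpha}$. Suppose that $\rho(G)\leq\nu=k+\eta$ with $0<\eta<\frac1{k+1}$, and put $t=\nu+1$ and $\mu=\Phi_k(\nu)-1$. Let $R$ be obtained from $G$ by deleting all vertices that lie in a copy of $K_{k+1}$. Let $\alpha'=\alpha(R)$, and for $v\in V(R)$ let $\ell_v$ be the number of neighbors of $v$ outside $R$. Then:
\begin{enumerate}
\item the copies of $K_{k+1}$ are disjoint and pairwise nonadjacent, and there are $\alpha-\alpha'$ of them; moreover
$$|R|=(k+1)\alpha'-d,\qquad\alpha'\leq d,\qquad\ell(V(R))\geq\alpha-\alpha';$$
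\item $\mu>0$, and for every $\beta\geq\mu/(1+\eta)$ the weights $z_v=1+\ell_v/\beta$ satisfy $I+A_R\preceq t\,\diag(1/z_v)$;
\item every clique $K$ of $R$ satisfies $\ell(K)\leq(k+1-|K|)\mu$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Suppose that two distinct copies meet or are joined by an edge. Their union induces a graph of order at most $2k+2$ whose degree sum exceeds $k$ times its order by at least $2$. Then $\rho(G)\geq k+\frac1{k+1}$, which is false.

Let $Q$ be a copy and let $x$ be the Perron vector of $G$. Every neighbor $w$ of a vertex $v$ satisfies $x_w\geq x_v/\rho(G)$. If each vertex of $Q$ had a neighbor outside $Q$, then summing the eigenvalue equations over $Q$ would give $\rho(G)\geq k+1/\rho(G)>k+\frac1{k+1}$. So each copy contains a vertex with no outside neighbor. It follows that the number of copies is $\alpha-\alpha'$, and hence $|R|=(k+1)\alpha'-d$. Lemma \ref{lem-color} gives $|R|\leq k\alpha'$, that is, $\alpha'\leq d$. As $G$ is connected, every copy sends at least one edge to $R$.

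(2) The block of $\nu I-A_G$ on a copy is $tI-J$. Its inverse $\frac1t(I+J/\eta)$ has positive entries, and its diagonal entries equal $g=\frac{1+\eta}{t\eta}$. Taking the Schur complement of these blocks in $\nu I-A_G\succeq0$, we get $I+A_R+\Gamma\preceq tI$, where $\Gamma$ is entrywise nonnegative and $\Gamma_{vv}\geq g\ell_v$. By monotonicity of $\lambda$,
$$I+A_R\preceq\diag(t-g\ell_v).$$
Since $\alpha'<\alpha$, some $\ell_v$ is positive, and so $g<t$. Hence $\beta_0=\frac tg-1=\frac{\mu}{1+\eta}$ is positive. For every integer $\ell\geq0$,
$$(t-g\ell)\Big(1+\frac\ell{\beta_0}\Big)=t\Big(1-\frac{\ell(\ell-1)}{\beta_0(\beta_0+1)}\Big)\leq t.$$
This proves (2) for $\beta=\beta_0$, and therefore for all $\beta\geq\beta_0$.

(3) Take $\beta=\beta_0$ and apply (2) to the restriction of $z$ to $K$. This gives $z(K)\leq t$. With $j=k+1-|K|\geq1$, we obtain $\ell(K)\leq\beta_0(j+\eta)\leq j\mu$.
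\end{proof}

\section{Minimal spectral radii}\label{sec-min}
We now prove the four parts of Theorem \ref{thm-main}.

\begin{proof}[Proof of (1) of Theorem \ref{thm-main}]
If $\alpha=1$, then $G=K_k$. If $k=2$, then $P_{2,\alpha}=P_{2\alpha}$ and the assertion follows from (1) of Theorem \ref{thm-known}. Let $k\geq3$ and $\alpha\geq2$, and suppose that $\rho_\tau(G)\leq\rho_\tau(P_{k,\alpha})$. By Corollary \ref{cor-path}, $\rho_\tau(G)<\theta_{k,\tau}$. So $G$ has a $K_k$-factor by Theorem \ref{thm-factor}, and Corollary \ref{cor-path} gives $G=P_{k,\alpha}$.
\end{proof}

In parts (2) and (3), we have $m\geq1$, $k\geq12$ and $\frac{2m}{k-2}\leq\frac15$. If $\nu=k+\eta>k$ and $\Phi_k(\nu)<m+\frac65$, then
\begin{equation}\label{eq-eta}
\eta<\frac{m+\frac65}{k(k+2)}\leq\frac{k+10}{10k(k+2)}<\frac1{5k}.
\end{equation}
So Proposition \ref{prop-large} applies to such $\nu$, and we use its notation.

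\begin{proof}[Proof of (2) of Theorem \ref{thm-main}]
We have $md<\alpha\leq(m+1)d$. Deleting $(m+1)d-\alpha$ of the copies of $K_{k+1}$ from $C_{k,m,d}$ leaves a graph in $\G_{n,\alpha}$. So the upper bound follows from Corollary \ref{cor-comb}.

Suppose that some $G\in\G_{n,\alpha}$ has $\Phi_k(\rho(G))<m+1$. Choose $\nu>k$ with $\nu\geq\rho(G)$ and $\Phi_k(\nu)<m+1$, so that $\mu<m$. Form a graph $R'$ by replacing each vertex $v$ of $R$ by a clique of order $m+\ell_v$, and each edge by a complete bipartite graph. Then $\alpha(R')=\alpha'$. Put $c=m(k+1)-1$. By (3) of Proposition \ref{prop-large}, every clique $K$ of $R$ satisfies $m|K|+\ell(K)<m(k+1)$, so $R'$ contains no $K_{c+1}$.

Let $Z=\diag(1+\ell_v/m)$. The matrices $I+A_{R'}$ and $mZ^{1/2}(I+A_R)Z^{1/2}$ have the same nonzero eigenvalues. So (2) of Proposition \ref{prop-large} with $\beta=m$, together with \eqref{eq-eta}, gives
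$$\rho(R')\leq mt-1=c+m\eta<c+\tfrac13.$$
By Lemma \ref{lem-color},
$$m\big((k+1)\alpha'-d\big)+\alpha-\alpha'\leq|R'|\leq\big(m(k+1)-1\big)\alpha'.$$
This says that $\alpha\leq md$, a contradiction.
\end{proof}

\begin{proof}[Proof of (3) of Theorem \ref{thm-main}]
Now $\alpha=(m+1)d$ and $C_{k,m,d}\in\G_{n,\alpha}$. Let $\nu=\rho(C_{k,m,d})$, and let $G\in\G_{n,\alpha}$ satisfy $\rho(G)\leq\nu$. By Corollary \ref{cor-comb}, $\mu<m+\frac15$. Put
$$\beta=m+\tfrac14,\qquad z_v=1+\frac{\ell_v}\beta,\qquad s=k+\frac m\beta.$$
Let $K$ be a clique of $R$ of order $k+1-j$, where $j\geq1$. Since $\ell(K)$ is an integer not exceeding $j\mu$,
$$\ell(K)\leq jm+\Big\lfloor\frac j5\Big\rfloor\leq jm+\frac{j-1}4=m+(j-1)\beta.$$
Thus $z(K)\leq s$. Moreover $t-s=\eta+\frac1{4m+1}<\frac14$ by \eqref{eq-eta}. So Propositions \ref{prop-weighted} and \ref{prop-large} give
\begin{equation}\label{eq-count}
(k+1)\alpha'-d+\frac{(m+1)d-\alpha'}\beta\leq z(V(R))\leq\Big(k+\frac m\beta\Big)\alpha'.
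\end{equation}
The left side minus the right side equals $(d-\alpha')\big(\frac{m+1}\beta-1\big)$. As $\alpha'\leq d$ and $\beta<m+1$, we conclude that $\alpha'=d$ and that both inequalities in \eqref{eq-count} are equalities.

The first equality says that each copy of $K_{k+1}$ sends exactly one edge to $R$. In particular, $R$ is connected. The second says that $R$ is partitioned into $d$ cliques of weight $s$. Since $|R|=kd$ and $R$ contains no $K_{k+1}$, each of these cliques $K$ has order $k$, and so $\ell(K)=m$. By (2) of Corollary \ref{cor-comb}, $G=C_{k,m,d}$.
\end{proof}

\begin{proof}[Proof of (4) of Theorem \ref{thm-main}]
Let $x=\frac{m+1}k$. If $x\leq\frac1{20}$, then part (2) gives $\rho_{n,\alpha}-k=(1+O(1/k))\,x/k$, while $h^{-1}(x)=x$. So it suffices to consider a sequence of triples $(k,\alpha,d)$ with $k\to\infty$ and $x\to x_0\in[\frac1{20},\infty]$, and to prove that
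$$k(\rho_{n,\alpha}-k)\to h^{-1}(x_0),\qquad\mbox{where }h^{-1}(\infty)=2.$$
For a fixed $\xi\in(0,2)$, put $\eta=\frac\xi{k+1}$, $\nu=k+\eta$ and $t=\nu+1$.

\emph{The lower bound.} Suppose that some $G\in\G_{n,\alpha}$ has $\rho(G)\leq\nu$, and that $k\geq7$. We show that $x\leq h(\xi)+o(1)$.

Let $G_0$ be an edge-minimal spanning subgraph of $G$ with independence number $\alpha$. Call a component of $G_0$ \emph{large} if it is a $K_{k+1}$. Let $R$ now denote the union of the other components, and let $\alpha'=\alpha(R)$. There are $\alpha-\alpha'$ large components, and $|R|=(k+1)\alpha'-d$. In particular, $R$ is nonempty.

A complete component of $R$ has order at most $k$. A non-complete component $H$ has no simplicial vertex $v$, since deleting an edge that leaves $N[v]$ would not change $\alpha(H)=1+\alpha(H-N[v])$. By (4) of Theorem \ref{thm-known} and convexity,
$$|H|\leq(\nu+\tfrac12)\alpha(H)\leq(k+\tfrac34)\alpha(H).$$
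Summing over the components of $R$, we get $\alpha'\leq4d$.

Divide the large components into maximal groups that are connected by edges of $G$. Join the $L$ cliques of a group in a tree $T$ by $L-1$ edges of $G$, and call the resulting graph $Y$. Choose also one edge $uv$ of $G$ with $u\in V(Y)$ and $v\in V(R)$. Since $Y$ is a proper subgraph of $G$, the matrix $\nu I-A_Y$ is positive definite. On vectors that are constant on each clique, its quadratic form is that of $\xi I-A_T$. So $\rho(T)<\xi$. Restricting the maximum below to such vectors and using Lemma \ref{lem-green}, we obtain
$$\gamma_Y:=\big((\nu I-A_Y)^{-1}\big)_{uu}=\max_y\big(2y_u-y^{\top}(\nu I-A_Y)y\big)\geq\frac L{h(\xi)}.$$

For $v\in V(R)$, let $p_v$ be the sum of the $\gamma_Y$ over the groups whose chosen edge ends at $v$. The graphs $R$ and $Y$ and the chosen edges form a subgraph of $G$. Taking the Schur complement in this subgraph gives $I+A_R\preceq\diag(t-p_v)$. Apply this to the positive vector $f_v=\frac1{t-p_v}$. By (3) of Theorem \ref{thm-known}, $\sum f_v\leq\alpha'$. As $f_v\geq\frac1t+\frac{p_v}{t^2}$,
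$$\frac{\alpha-\alpha'}{h(\xi)}\leq\sum_vp_v\leq t(t\alpha'-|R|)=t(d+\eta\alpha')\leq td(1+4\eta).$$
Hence $\frac\alpha d\leq h(\xi)\,t(1+4\eta)+4$, and so $x\leq h(\xi)+o(1)$. Since $\xi$ was arbitrary, $\liminf k(\rho_{n,\alpha}-k)\geq h^{-1}(x_0)$.

\emph{The upper bound.} The graph $P_{k+1,\alpha}$ has a subgraph in $\G_{n,\alpha}$, so $\rho_{n,\alpha}<\theta_{k+1,0}<k+\frac2k$. This settles the case $x_0=\infty$. Let $x_0<\infty$, let $h(\xi)>x_0$, and fix $L$ with $h(\xi)=L/g_L$.

Start with $P_{k,d}$, and attach $\alpha-d\leq md$ copies of $K_{k+1}$ in the form of pendant clique paths $P_{k+1,j}$ with $j\leq L$. Each path is attached by one edge, which starts at a vertex of degree $k$ in an end clique of that path. We can do this with at most $\lceil m/L\rceil=O(k)$ paths on each clique of $P_{k,d}$, and with $O(1)$ paths at each vertex. The resulting graph $G$ lies in $\G_{n,\alpha}$. We show that $\nu I-A_G$ is positive definite for large $k$.

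Eliminate the cliques of a pendant path one at a time by Schur complements, starting from the far end. Suppose that the previous step has subtracted $\gamma=g_{i-1}+o(1)$ from one diagonal entry of the $i$th clique, where $\gamma=0$ for $i=1$. In the notation of \eqref{eq-rank-one}, this clique has
$$t^2\Big(1-\sum f_v\Big)=t\eta-\frac{t\gamma}{t-\gamma}=\xi-g_{i-1}+o(1).$$
The limit is positive because $i\leq L$. So the block is positive definite, and by \eqref{eq-rank-one} its elimination subtracts $g_i+o(1)$ from the next diagonal entry. Thus each pendant path subtracts at most $g_L+o(1)$ at the vertex to which it is attached.

For an edge $vw$ joining two cliques of $P_{k,d}$, use $2y_vy_w\leq y_v^2+y_w^2$. The remaining quadratic form is then bounded below by a direct sum of forms $\diag(t-p_v)-J$, one for each clique $Q$ of $P_{k,d}$, where $0\leq p_v=O(1)$ and
$$\sum_{v\in Q}p_v\leq\Big\lceil\frac mL\Big\rceil(g_L+o(1))+2=\Big(\frac{x_0}{h(\xi)}+o(1)\Big)k.$$
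For large $k$, it follows that
$$\sum_{v\in Q}\frac1{t-p_v}=\frac kt+\frac{\sum_{v\in Q}p_v+O(1)}{t^2}\leq1-\frac1t\Big(1-\frac{x_0}{h(\xi)}-o(1)\Big)<1.$$
So each of these forms is positive definite, and $\rho_{n,\alpha}\leq\rho(G)<k+\frac\xi{k+1}$. Letting $\xi$ decrease to $h^{-1}(x_0)$ finishes the proof.
\end{proof}

\end{document}
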